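\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\title[The Prym map for cyclic covers of genus two curves]{On the ramification of the Prym map for cyclic covers of genus two curves}
\author{Claude}
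\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostini proved that the Prym map for \'etale cyclic covers of degree $d$ of genus two curves has injective differential exactly when $d\geq 6$ and the cover is not bielliptic. We give a short proof, which needs no results on projective embeddings of abelian surfaces. A vector in the kernel of the differential yields a divisor in $|2\Theta|$ through the cyclic subgroup of the Jacobian that defines the cover, and the theorem follows by intersecting this divisor with two of its translates.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the differential of the Prym map for cyclic covers of complex curves of genus two. Let $f\colon C\to D$ be a connected \'etale cyclic cover of degree $d\geq 2$ of a smooth projective curve of genus two. Its \emph{Prym variety} is the identity component of the kernel of the norm map $JC\to JD$. The theta divisor of $JC$ induces on it a polarization of type $\delta=(1,\dots,1,d)$, and this defines the \emph{Prym map}
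\[
\operatorname{Pr}\colon \mathcal{R}_{2,d}\lra \mathcal{A}_{\delta}
\]
between the corresponding moduli spaces. As usual, differentials are taken on the moduli stacks, that is, on local deformation spaces.

Lange and Ortega \cite{LO} expressed the codifferential of $\operatorname{Pr}$ as a multiplication map, and Agostini \cite{Ago} determined where it is surjective. More recent work, such as \cite{NOS,BNOS,Sha}, concerns the injectivity of $\operatorname{Pr}$ on points. Our aim is a direct proof of Agostini's result.

\begin{theoremA}[Agostini]
At a point $[C\to D]\in\mathcal{R}_{2,d}$, the differential of $\operatorname{Pr}$ is injective precisely when $d\geq 6$ and $C\to D$ is not bielliptic. Consequently, for every $d\geq 6$ the map $\operatorname{Pr}$ is generically finite onto its image.
\end{theoremA}

Here $f$ is called \emph{bielliptic} if it fits into a commutative square
\begin{equation}\label{eq:square}
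\begin{tikzcd}
C \arrow{r}\arrow{d}[swap]{f} & E \arrow{d}{h} \\
D \arrow{r}{g} & F
\end{tikzcd}
\end{equation}
whose horizontal arrows are double covers of elliptic curves.

The argument of \cite{Ago} also recovers, for $d\geq 7$, the following fact, attributed there to Ramanan \cite{Ram}. We do not need it, but for completeness we include its well-known elementary proof.

\begin{theoremB}[Ramanan]
If $d\geq 3$, then $C$ is not hyperelliptic.
\end{theoremB}

The original proof of Theorem A passes to a $(1,d)$-polarized abelian surface containing $C$. It then applies Ramanan's very ampleness criterion \cite{Ram}, the projective normality theorem of Lazarsfeld \cite{Laz} and Fuentes Garc\'ia \cite{FG} for $d\geq 7$, and a separate result of Fuentes Garc\'ia on quadrics for $d=6$. We use none of these. Apart from the formula for the codifferential, we need only textbook facts on curves and abelian surfaces, and all degrees $d\geq 6$ are treated at once.

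Let $G\subset JD$ be the cyclic subgroup that defines the cover. If the differential is not injective, we write down a divisor $Z\in|2\Theta|$ which contains $G$ and is singular at the points of $G[2]=\{x\in G: 2x=0\}$. The points of $G$ contribute at least $d+2|G[2]|$ to the intersection of $Z$ with a translate by an element of $G$. This exceeds $Z^2=8$ exactly when $d\geq 6$. Then $Z$ must share components with its translates, and this produces the elliptic curve.

The closest earlier argument is due to Iyer \cite{Iye}. She reduces the projective normality of an abelian variety to the question of whether a finite subgroup lies on a translate of a divisor in $|2\Theta|$, and she bounds the order of such a subgroup by intersecting translates. That strategy is hers, as is the suggestion, in her closing remark, that symmetry might improve the bound. In our setting her Proposition~3.1 applies when $JD$ is simple and $d\geq 9$. What we add is the count of multiplicities, which gives the sharp bound, and the analysis of the components of $Z$, which removes the simplicity assumption. The easy implication, for bielliptic covers, is proved essentially as in \cite[Section 4]{Ago}.

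\section{Background}

\subsection{Cyclic covers and the Prym map}
Put $J=JD=\Pic^0(D)$ and $\omega=\omega_D$. We write the group law of $J$ additively, and $\omega(a)$ denotes the twist of $\omega$ by the line bundle $a\in J$. The cover $f$ is given by a point $\eta\in J$ of order $d$, and $f_*\OO_C$ is the direct sum of the line bundles in $G=\langle\eta\rangle$. Hence $H^0(C,\omega_C)=H^0(D,\omega)\oplus W$, where
\[
W=\bigoplus_{a\in G\setminus\{0\}}H^0(D,\omega(a))
\]
is the cotangent space of the Prym variety at the origin. The classical description of the derivative of the period map takes the following form.

\begin{proposition}[{Lange--Ortega \cite[Proposition 4.1]{LO}}]\label{prop:LO}
The codifferential of $\operatorname{Pr}$ at $[C\to D]$ is the multiplication $\Sym^2W\to H^0(C,\omega_C^2)$, followed by the projection onto the subspace $H^0(D,\omega^2)$ of invariants under the deck group.
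\end{proposition}

By Riemann--Roch, $h^0(D,\omega^2)=3$, and $h^0(D,\omega(a))=1$ for $a\neq 0$. Thus every $a\in J\setminus\{0\}$ determines a line
\[
Q_a=Q_{-a}=H^0(D,\omega(a))\cdot H^0(D,\omega(-a))\subset H^0(D,\omega^2).
\]
For $a,b\in G$, the projection in Proposition \ref{prop:LO} kills a product of sections of $\omega(a)$ and $\omega(b)$ unless $a+b=0$. This gives:

\begin{corollary}\label{cor:span}
The differential of $\operatorname{Pr}$ is injective at $[C\to D]$ if and only if the lines $Q_a$, for $a\in G\setminus\{0\}$, span $H^0(D,\omega^2)$.
\end{corollary}

\subsection{Curves on the Jacobian}
The facts recalled here are standard; see \cite{BL}. Write $J=\CC^2/\Lambda$ with $\Lambda=\ZZ^2+\tau\ZZ^2$. The Riemann theta function $\theta$ is even, and for $\gamma=m+\tau n\in\Lambda$ it satisfies
\[
\theta(z+\gamma)=e_\gamma(z)\theta(z),\qquad e_\gamma(z)=\exp(-\pi i\,n^t\tau n-2\pi i\,n^tz).
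\]
Its zero divisor $\Theta\subset J$ has $\Theta^2=2$ and is an Abel--Jacobi image of $D$. We identify $D$ with $\Theta$, so that $\OO_J(\Theta)|_D\cong\omega$ by adjunction. If $z\in\CC^2$ represents $a\in J\setminus\{0\}$, then $w\mapsto\theta(w-z)$ restricts to a nonzero section of $\omega(a)$ on $D$.

We denote by $Y_a$ the translate of a divisor $Y$ by $a\in J$. If $Y$ is an irreducible curve, then $Y^2$ is even and nonnegative, and we have:
\begin{enumerate}
\item[(i)] if $Y^2=0$, then $Y$ is a translate of an elliptic subgroup of $J$;
\item[(ii)] if $Y^2=2$, then $Y$ defines a principal polarization, so its translates are pairwise distinct.
\end{enumerate}

\begin{lemma}\label{lem:degree}
For every elliptic subgroup $B\subset J$ there is a map $g\colon D\to F$ of degree $\Theta\cdot B$ onto an elliptic curve, such that $g^*\Pic^0(F)=B$. Moreover, every irreducible curve $Y\subset J$ has $\Theta\cdot Y\geq 2$, and in case of equality $Y^2\in\{0,2\}$.
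\end{lemma}

\begin{proof}
Let $F=\widehat{B}$ be the dual of $B$, and let $g$ be the composition $D\hookrightarrow J\cong\widehat{J}\to\widehat{B}$. By the autoduality of $J$, the map $g^*\colon\Pic^0(F)=B\to J$ is the inclusion, up to sign. For any finite map $g$ of curves, the pullback of $\Theta$ along $g^*$ is $\deg g$ times the principal polarization \cite[Lemma 12.3.1]{BL}. Hence $\Theta\cdot B=\deg g$, and this is at least $2$ because $D$ has genus two. By (i), this settles the curves with $Y^2=0$. For the others, use $Y^2\geq 2$ and the Hodge index inequality $(\Theta\cdot Y)^2\geq 2Y^2$.
\end{proof}

\section{The non bielliptic case}

We first turn a vector in the kernel of the differential into a divisor on $J$.

\begin{lemma}\label{lem:divisor}
Suppose that the lines $Q_a$, for $a\in G\setminus\{0\}$, do not span $H^0(D,\omega^2)$. Then there is a divisor $Z\in|2\Theta|$ which contains $G$ and has multiplicity at least $2$ at every point of $G[2]$.
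\end{lemma}

\begin{proof}
Choose a nonzero linear form $\lambda$ on $H^0(D,\omega^2)$ that vanishes on these lines. For $z\in\CC^2$, the function
\[
w\longmapsto\theta(w+z)\,\theta(w-z)=\theta(z+w)\,\theta(z-w)
\]
is a section of $\OO_J(2\Theta)$. Let $q(z)\in H^0(D,\omega^2)$ be its restriction to $D$. Then $q(0)=0$, and $q(z)$ spans $Q_a$ whenever $z$ represents $a\neq 0$. Therefore the holomorphic function
\[
\Phi(z)=\lambda(q(z))
\]
vanishes at all points lying over $G$. By the formula defining $q$, it satisfies
\[
\Phi(-z)=\Phi(z),\qquad \Phi(z+\gamma)=e_\gamma(z)^2\,\Phi(z)\quad\text{for }\gamma\in\Lambda .
\]
In particular $\Phi$ is a section of $\OO_J(2\Theta)$.

This section is not zero. Indeed, let $s,t\in H^0(D,\omega)$ be linearly independent, with divisors $p+p'$ and $r+r'$. The divisor $p+r$ is not canonical, so $\OO_D(p+r)\cong\omega(a)$ and $\OO_D(p'+r')\cong\omega(-a)$ for some $a\neq0$, and $st$ spans $Q_a$. Such products span $\Sym^2H^0(D,\omega)=H^0(D,\omega^2)$, so $\lambda$ cannot vanish on all of them.

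Let $Z$ be the divisor of $\Phi$, and let $c\in\CC^2$ represent a point of $G[2]$. Put $\gamma=2c\in\Lambda$. Then
\[
\Phi(c+u)=e_\gamma(u-c)^2\,\Phi(u-c)=e_\gamma(u-c)^2\,\Phi(c-u).
\]
We have $\Phi(c)=0$ and $e_\gamma(-c)=\exp(\pi i\,n^tm)=\pm1$. Comparing the linear terms in $u$ gives $d\Phi(c)=-d\Phi(c)$, so $\Phi$ vanishes at $c$ to order at least $2$.
\end{proof}

The next statement is the heart of the proof.

\begin{proposition}\label{prop:main}
Suppose that $d\geq 6$ and that some $Z\in|2\Theta|$ contains $G$, with multiplicity at least $2$ at every point of $G[2]$. Then $\eta$ lies on an elliptic subgroup $B\subset J$ with $\Theta\cdot B=2$.
\end{proposition}

\begin{proof}
We claim that \emph{$Z$ and $Z_a$ have a common component for every $a\in G$}. Let $m_x$ be the multiplicity of $Z$ at $x$. If the claim failed for $a$, then, since $m_x\geq 1$ for all $x\in G$, we would get
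\[
8=Z\cdot Z_a\;\geq\;\sum_{x\in G}m_x\,m_{x-a}\;\geq\;\sum_{x\in G}(m_x+m_{x-a}-1)\;\geq\; d+2\,|G[2]|.
\]
The last term equals $10$ for $d=6$ and is at least $9$ for $d\geq 7$. This proves the claim.

If $Z$ were reduced and irreducible, the claim would give $Z_\eta=Z$. This is impossible, because only points of $J[2]$ preserve the linear equivalence class of $2\Theta$. Since $\Theta\cdot Z=4$, Lemma \ref{lem:degree} now shows that $Z=Y+Y'$, where $Y$ and $Y'$ are irreducible curves, possibly equal, with $\Theta\cdot Y=\Theta\cdot Y'=2$. By the claim, we can label them so that $Y_\eta$ is a component of $Z$.

Suppose that $Y_\eta\neq Y$. Then $Z=Y+Y_\eta$, so $4Y^2=Z^2=8$ and $Y^2=2$. By (ii), the curves $Y,Y_\eta,Y_{2\eta},Y_{3\eta}$ are distinct. Thus $Z$ has no component in common with $Z_{2\eta}=Y_{2\eta}+Y_{3\eta}$, against the claim.

Hence $Y_\eta=Y$. Then $Y^2\neq2$ by (ii), so $Y^2=0$ by Lemma \ref{lem:degree}. By (i), $Y$ is a translate of an elliptic subgroup $B$. We have $\Theta\cdot B=2$, and $Y_\eta=Y$ means that $\eta\in B$.
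\end{proof}

\begin{corollary}\label{cor:nonbielliptic}
If $d\geq6$ and the differential of $\operatorname{Pr}$ is not injective at $[C\to D]$, then the cover is bielliptic.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:span} and Lemma \ref{lem:divisor}, Proposition \ref{prop:main} applies. Lemma \ref{lem:degree} then gives a double cover $g\colon D\to F$ of an elliptic curve such that $g^*$ maps $\Pic^0(F)$ isomorphically onto $B$. So $\eta=g^*\varepsilon$ for some $\varepsilon$ of order $d$. Let $E\to F$ be the connected \'etale cyclic cover defined by $\varepsilon$. Then $E$ is an elliptic curve and $C\cong D\times_FE$, which is a square as in \eqref{eq:square}.
\end{proof}

\section{The bielliptic case}

It remains to prove the converse, which holds in every degree.

\begin{proposition}\label{prop:bielliptic}
The differential of $\operatorname{Pr}$ is not injective at a bielliptic cover.
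\end{proposition}

\begin{proof}
Consider a square \eqref{eq:square}. The double cover $g$ has two branch points, so $g_*\OO_D\cong\OO_F\oplus N^{-1}$ and $\omega\cong g^*N$ for a line bundle $N$ of degree one on $F$.

We first check that $G\subset g^*\Pic^0(F)$. A line bundle of degree zero is trivial exactly when it has a nonzero section. So the projection formula and the decompositions of $g_*\OO_D$ and $f_*\OO_C$ show that $g^*$ is injective on $\Pic^0(F)$, and that the kernel of $f^*$ on $J$ is $G$. The map $h$ has degree $d$, and it is an isogeny for a suitable choice of origins. Hence $\Ker h^*\subset\Pic^0(F)$ has order $d$. As the square commutes, $g^*$ embeds this group into $G$, and therefore $G=g^*(\Ker h^*)$.

Now let $a=g^*M\in G\setminus\{0\}$, with $M\in\Pic^0(F)$. The line bundles $N\otimes M^{\pm1}$ have degree one, so they have nonzero sections, whose pullbacks span $H^0(D,\omega(\pm a))$. Thus every such $Q_a$ lies in the two-dimensional subspace $g^*H^0(F,N^2)$ of $H^0(D,\omega^2)$, and we conclude by Corollary \ref{cor:span}.
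\end{proof}

\begin{proof}[Proof of Theorem A]
Since $Q_a=Q_{-a}$, there are at most $\lfloor d/2\rfloor$ distinct lines in Corollary \ref{cor:span}. For $d\leq5$ they cannot span a three-dimensional space, so the differential is never injective. For $d\geq6$, Corollary \ref{cor:nonbielliptic} and Proposition \ref{prop:bielliptic} show that it is injective exactly at the covers that are not bielliptic.

Genus two double covers of elliptic curves depend on two parameters: one for $F$, and one for the pair of branch points up to translation. On the other hand, $\mathcal{R}_{2,d}$ is finite over $\mathcal{M}_2$ and has pure dimension three. So for $d\geq6$ the differential is injective on a dense open set, and $\operatorname{Pr}$ is generically finite onto its image.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $C$ is hyperelliptic, and let $\sigma$ generate the deck group of $f$. The hyperelliptic map $C\to\PP^1$ is canonical, so $\sigma$ descends to an automorphism of $\PP^1$, which has a fixed point. The fibre over this point has at most two elements and is preserved by $\sigma$, so $\sigma^2$ has a fixed point on $C$. Since $f$ is \'etale, $\sigma^2=1$ and $d\leq2$.
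\end{proof}

\end{document}
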